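\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\Rpt}{\mathbb{R}_+^2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}[2]{|#1\rangle\langle #2|}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[E-dilation by averaging over grids]
{E-dilation of strongly commuting CP-semigroups by averaging over grids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{CP-semigroup, E-semigroup, two-parameter, strong commutativity, isometric dilation, invariant mean}

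\subjclass[2020]{46L55, 46L57, 47A20}

\begin{abstract}
Shalit proved that two strongly commuting CP-semigroups on $B(H)$, unital or not, have a minimal E-dilation. We give a short, self-contained proof of this theorem. The Stinespring operators of the semigroups are dilated on finite grids, one rectangle at a time, and the results are averaged with an invariant mean. This produces the dilation at all real times at once. No product system has to be constructed in advance, no And\^o-type theorem is quoted, and no extension from dyadic times is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $H\neq 0$ be a Hilbert space. By a \emph{CP map} we mean a normal, contractive, completely positive map. A \emph{CP-semigroup} on $B(H)$ over $\Rp$ or $\Rpt$ is a semigroup $P=\{P_r\}$ of CP maps, with $P_0=\mathrm{id}$, such that $r\mapsto P_r(a)$ is weak operator continuous for every $a\in B(H)$. If each $P_r$ is a $*$-endomorphism, one speaks of an \emph{E-semigroup}. The dilations considered here are quadruples $(K,u,B(K),\alpha)$, where $u:H\to K$ is an isometry and $\alpha$ is an E-semigroup on $B(K)$ with
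\[
P_r(u^*bu)=u^*\alpha_r(b)u, \qquad b\in B(K).
\]

For one parameter, such \emph{E-dilations} always exist; see \cite{Bhat96,SeLegue,BS00,MS02,Arv03}. Two commuting CP maps were dilated by Bhat \cite{Bhat98} and Solel \cite{S06a}. For two continuous parameters, Shalit treated strongly commuting unital semigroups in \cite{Sh08}. In \cite[Theorem 6.2]{Sh11} he showed that if $R$ and $S$ are strongly commuting CP-semigroups on $B(H)$ and $H$ is separable, then $P_{(s,t)}=R_sS_t$ has a minimal E-dilation $(K,u,B(K),\alpha)$ with $K$ separable. The subject has since been developed by Shalit and Skeide \cite{SS}, but we know of no proof of the nonunital theorem other than the original one.

That proof takes a two-parameter product system from \cite{Sh08}, and applies Solel's And\^o theorem \cite{S06a} on each dyadic lattice. A compactness argument of Ptak \cite{Ptak} and a variant of the regular dilation construction of \cite{S06b} then give a dilation at dyadic times. This dilation is shown to be continuous with the help of \cite{MaSh} and of the details of the construction in \cite{MS02}. Finally it is extended to real times by a generalization of a theorem of SeLegue \cite{SeLegue}.

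In this paper we prove the same theorem without any of these results. Apart from basic facts about von Neumann algebras and their modules, we use only the theorems of Stinespring and of Markov--Kakutani. The point is to give up translation invariance at first. On a finite grid, however irregular, one may use a different Hilbert space at each vertex, and then dilating is an easy induction. An invariant mean on the set of all grids restores translation invariance and passes to the limit in a single operation.

Several ingredients are borrowed. Passing from isometric dilations to endomorphisms is the method of \cite{MS02,S06a,Sh11}, and refinement of partitions is used as in \cite{BS00,MS02}. Hilbert spaces of operators implement endomorphisms as in \cite{Arv03}. The comparison of defect operators in Lemma \ref{lem:glue} is the one behind And\^o's theorem \cite{Ando}, and Proposition \ref{prop:grid} is a relative of the And\^o-type theorem of Paulsen and Power for nest algebras \cite{PP}. Averaging an inner product to obtain isometries goes back to Sz.-Nagy \cite{SzN}. As in \cite{SeLegue,Sh11}, continuity is established in the norm of the predual.

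{\bf Overview of the paper.} Section \ref{sec:prelim} fixes definitions and notation. Section \ref{sec:rep} translates strong commutativity into relations between Stinespring operators. Section \ref{sec:iso} dilates these operators to isometries satisfying the same relations. Section \ref{sec:main} contains the proof of Shalit's theorem, in which one observation gives both minimality and continuity.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second variable, $\rk{k}{g}$ is the operator $h\mapsto\langle g,h\rangle k$, and $[\,\cdot\,]$ denotes norm closed linear span. Whenever a Hilbert space $K$ contains $H$, we write $p$ for the projection onto $H$ and identify $B(H)$ with $pB(K)p$.

\subsection{Rows}

A \emph{row} is a contraction $A:E\otimes K\to K'$, where $E,K,K'$ are Hilbert spaces. We also regard it as the linear map $E\ni x\mapsto A(x)\in B(K,K')$ given by $A(x)k=A(x\otimes k)$. Thus $A$ is isometric exactly when $A(x)^*A(y)=\langle x,y\rangle I$. For a second row $A':E'\otimes K''\to K$ and an isometry $\psi:G\to E$ we put
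\[
A\cdot A'=A(I_E\otimes A'),\qquad A\circ\psi=A(\psi\otimes I_K),\qquad \Ad_A(b)=A(I_E\otimes b)A^*.
\]
Then $(A\cdot A')(x\otimes y)=A(x)A'(y)$ and $\Ad_{A\cdot A'}=\Ad_A\Ad_{A'}$. If $K$ and $K'$ contain $H$, we say that $A$ \emph{lifts} a row $T:E\otimes H\to H$ when $pA=T(I\otimes p)$. In that case $p\Ad_A(b)p=\Ad_T(pbp)$. The operations $\cdot$ and $\circ\,\psi$ preserve both lifting and the property of being isometric.

By Stinespring's theorem, each CP map on $B(H)$ equals $\Ad_T$ for a row $T:E\otimes H\to H$ which is \emph{minimal}, meaning that $[(I\otimes B(H))T^*H]=E\otimes H$. Equivalently, the vectors $x_{g,h}\in E$ defined by
\begin{equation}\label{eq:xgh}
(I\otimes\rk{k}{g})T^*h=x_{g,h}\otimes k \qquad (g,h,k\in H)
\end{equation}
are total in $E$.

\subsection{Minimal E-dilations}\label{subsec:min}

We shall always take $u$ to be an inclusion $H\subseteq K$. There are two notions of minimality in \cite[Definitions 2.7 and 2.8]{Sh11}. For a dilation acting on $B(K)$, both require that
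\begin{equation}\label{eq:min}
W^*\Big(\bigcup_r\alpha_r(B(H))\Big)=B(K).
\end{equation}
One of them asks in addition that $p$ have central support $I$, which is automatic in $B(K)$. The other asks that $I$ be the only coinvariant projection $q\geq p$ which is \emph{multiplicative}, in the sense that all the maps $q\alpha_r(\cdot)q$ are multiplicative on $qB(K)q$. This follows from \eqref{eq:min}. Indeed, for such $q$ and $a\in B(H)$ we have $q\alpha_r(a)^*(I-q)\alpha_r(a)q=0$. So $qK$ is invariant under every $\alpha_r(B(H))$, and $q=I$. It therefore suffices to verify \eqref{eq:min}.

\subsection{Strong commutativity of CP-semigroups}

Let $R$ and $S$ be one-parameter CP-semigroups on $B(H)$. Let $\cE_s=B(H)\otimes_{R_s}B(H)$ be the GNS correspondence of $R_s$ \cite{Pas}. It is generated by $\xi_s=I\otimes I$, and $\langle\xi_s,a\xi_s\rangle=R_s(a)$. Define $(\cF_t,\eta_t)$ from $S_t$ in the same way. All correspondences and their tensor products are taken in their self-dual completions. The assignments $\xi_{s+s'}\mapsto\xi_s\otimes\xi_{s'}$ and $\eta_{t+t'}\mapsto\eta_t\otimes\eta_{t'}$ determine coassociative families of isometric bimodule maps
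\[
\iota_{s,s'}:\cE_{s+s'}\to\cE_s\otimes\cE_{s'},\qquad \kappa_{t,t'}:\cF_{t+t'}\to\cF_t\otimes\cF_{t'}.
\]

\begin{defin}\label{def:SC}
$R$ and $S$ \emph{commute strongly} if there are unitary bimodule maps $v_{s,t}:\cE_s\otimes\cF_t\to\cF_t\otimes\cE_s$ such that $v_{s,t}(\xi_s\otimes\eta_t)=\eta_t\otimes\xi_s$ and
\begin{align*}
(I\otimes\iota_{s,s'})\,v_{s+s',t}&=(v_{s,t}\otimes I)(I\otimes v_{s',t})(\iota_{s,s'}\otimes I),\\
(\kappa_{t,t'}\otimes I)\,v_{s,t+t'}&=(I\otimes v_{s,t'})(v_{s,t}\otimes I)(I\otimes\kappa_{t,t'}).
\end{align*}
\end{defin}

This is \cite[Definition 2.15]{Sh11}, where $a\xi_s\otimes b\eta_tc\in\cE_s\otimes\cF_t$ is written as $a\otimes_{R_s}b\otimes_{S_t}c$ and the two equations are drawn as diagrams.

\section{Representing strongly commuting CP-semigroups via rows}\label{sec:rep}

Correspondences over $B(H)$ are Hilbert spaces in disguise, so Definition \ref{def:SC} can be restated without them. The resulting structure is a pair of subproduct systems \cite{ShSo,BM} with compatible flips, as in \cite{Sh08,SS}. It is convenient to give it a name. From now on $s,s',t,t'$ are strictly positive when they index rows or the spaces below.

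\begin{defin}\label{def:exchange}
An \emph{exchange system} consists of Hilbert spaces $E_s$ and $F_t$, coassociative families of isometries $i_{s,s'}:E_{s+s'}\to E_s\otimes E_{s'}$ and $j_{t,t'}:F_{t+t'}\to F_t\otimes F_{t'}$, and unitaries $\varphi_{s,t}:F_t\otimes E_s\to E_s\otimes F_t$, such that
\begin{align}
(i_{s,s'}\otimes I)\,\varphi_{s+s',t}&=(I\otimes\varphi_{s',t})(\varphi_{s,t}\otimes I)(I\otimes i_{s,s'}),\label{eq:C1}\\
(I\otimes j_{t,t'})\,\varphi_{s,t+t'}&=(\varphi_{s,t}\otimes I)(I\otimes\varphi_{s,t'})(j_{t,t'}\otimes I).\label{eq:C2}
\end{align}
A \emph{representation} of it on $H$ consists of rows $T_s:E_s\otimes H\to H$ and $U_t:F_t\otimes H\to H$ such that
\begin{gather}
T_{s+s'}=(T_s\cdot T_{s'})\circ i_{s,s'},\qquad U_{t+t'}=(U_t\cdot U_{t'})\circ j_{t,t'},\label{eq:R1}\\
U_t\cdot T_s=(T_s\cdot U_t)\circ\varphi_{s,t}.\label{eq:R2}
\end{gather}
\end{defin}

Coassociativity of $i$ means that $(i_{s,s'}\otimes I)i_{s+s',s''}=(I\otimes i_{s',s''})i_{s,s'+s''}$.

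\begin{proposition}\label{prop:rep}
Suppose that $R$ and $S$ commute strongly, and write $R_s=\Ad_{T_s}$ and $S_t=\Ad_{U_t}$ with minimal rows $T_s:E_s\otimes H\to H$ and $U_t:F_t\otimes H\to H$. Then the spaces $E_s$ and $F_t$ form an exchange system of which $(T,U)$ is a representation.
\end{proposition}

\begin{proof}
For a Hilbert space $G$, let $\cB_G$ be the W$^*$-correspondence $B(H,G\otimes H)$, with inner product $x^*y$ and actions $a\cdot x\cdot b=(I\otimes a)xb$. We make the standard identifications
\begin{align*}
\cE_s&=\cB_{E_s}, & a\xi_sb&\mapsto(I\otimes a)T_s^*b,\\
\cF_t&=\cB_{F_t}, & a\eta_tb&\mapsto(I\otimes a)U_t^*b,\\
\cB_G\otimes\cB_{G'}&=\cB_{G'\otimes G}, & x\otimes y&\mapsto(I_{G'}\otimes x)y.
\end{align*}
These are bimodule maps preserving inner products. Each range contains $\rk{z}{h}$ for all $h\in H$ and a total set of vectors $z$; for the first two maps this is \eqref{eq:xgh}. So the ranges are weak$^*$ dense, and the maps are onto after completion.

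If $v:\cB_G\to\cB_{G'}$ is a bimodule map preserving inner products, then $xh\mapsto v(x)h$ defines an isometry $G\otimes H\to G'\otimes H$ that intertwines the operators $I\otimes a$. Hence $v(x)=(\hat v\otimes I)x$ for a unique isometry $\hat v:G\to G'$, which is unitary if $v$ is. The assignment $v\mapsto\hat v$ preserves composition, and it takes $v\otimes v'$ to $\hat v'\otimes\hat v$.

Put $i_{s,s'}=\hat\iota_{s',s}$, $j_{t,t'}=\hat\kappa_{t',t}$ and $\varphi_{s,t}=\hat v_{s,t}$. Coassociativity is inherited. The equations of Definition \ref{def:SC}, with primed and unprimed letters interchanged, become \eqref{eq:C1} and \eqref{eq:C2}. The formulas for $\iota_{s',s}(\xi_{s+s'})$ and $v_{s,t}(\xi_s\otimes\eta_t)$ become
\[
(i_{s,s'}\otimes I)T_{s+s'}^*=(T_s\cdot T_{s'})^*,\qquad (\varphi_{s,t}\otimes I)(U_t\cdot T_s)^*=(T_s\cdot U_t)^*,
\]
and similarly for $j$. Taking adjoints and multiplying on the right by the isometries gives \eqref{eq:R1} and \eqref{eq:R2}.
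\end{proof}

\section{Isometric dilation of a representation over $\Rpt$}\label{sec:iso}

Throughout this section $(T,U)$ is a representation on $H$ of an arbitrary exchange system. We begin with the lemma that fills in one rectangle.

\begin{lemma}\label{lem:glue}
For $n=1,2$, let $\mu_n:G\to M_n$ be isometries and $f_n:M_n\to H$ contractions, with $f_1\mu_1=f_2\mu_2$. Then there are a Hilbert space $L\supseteq H$ and isometries $J_n:M_n\to L$ such that $pJ_n=f_n$ and $J_1\mu_1=J_2\mu_2$.
\end{lemma}

\begin{proof}
Let $D_n=(I-f_n^*f_n)^{1/2}$. For $z\in G$, the number $\|D_n\mu_nz\|^2=\|z\|^2-\|f_n\mu_nz\|^2$ does not depend on $n$. So there is a partial isometry $C:M_1\to M_2$, with initial space $[D_1\mu_1G]$, such that $CD_1\mu_1=D_2\mu_2$. Take $L=H\oplus M_1\oplus M_2$ and
\[
J_1m=\big(f_1m,\ (I-C^*C)D_1m,\ CD_1m\big),\qquad J_2m=\big(f_2m,\ 0,\ D_2m\big).\qedhere
\]
\end{proof}

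Let $\Omega$ be the set of pairs $\omega=(\omega_1,\omega_2)$ of finite, possibly empty, subsets of $(0,\infty)$. One should picture a vertex of a grid, with $\omega_1$ and $\omega_2$ listing the distances to the grid lines to its left and below it. The semigroup $\Rpt$ acts on $\Omega$ by
\[
\omega-(s,t)=\big((\omega_1-s)\cap(0,\infty),\ (\omega_2-t)\cap(0,\infty)\big).
\]

\begin{proposition}\label{prop:grid}
There are Hilbert spaces $K_\omega\supseteq H$, $\omega\in\Omega$, and isometric rows
\begin{align*}
V^\omega_s&:E_s\otimes K_{\omega-(s,0)}\to K_\omega \qquad (s\in\omega_1),\\
W^\omega_t&:F_t\otimes K_{\omega-(0,t)}\to K_\omega\qquad(t\in\omega_2),
\end{align*}
lifting $T_s$ and $U_t$ respectively, such that
\begin{align}
V^\omega_{s+s'}&=\big(V^\omega_s\cdot V^{\omega-(s,0)}_{s'}\big)\circ i_{s,s'} &&(s,\ s+s'\in\omega_1),\label{eq:G1}\\
W^\omega_{t+t'}&=\big(W^\omega_t\cdot W^{\omega-(0,t)}_{t'}\big)\circ j_{t,t'} &&(t,\ t+t'\in\omega_2),\label{eq:G2}\\
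W^\omega_t\cdot V^{\omega-(0,t)}_s&=\big(V^\omega_s\cdot W^{\omega-(s,0)}_t\big)\circ\varphi_{s,t} &&(s\in\omega_1,\ t\in\omega_2).\label{eq:G3}
\end{align}
\end{proposition}

\begin{proof}
We use induction on $|\omega_1|+|\omega_2|$. Let $s_0=\min\omega_1$ and $t_0=\min\omega_2$, and apply Lemma \ref{lem:glue} to $G=F_{t_0}\otimes E_{s_0}\otimes K_{\omega-(s_0,t_0)}$ and
\begin{align*}
M_1&=E_{s_0}\otimes K_{\omega-(s_0,0)}, & f_1&=T_{s_0}(I\otimes p), & \mu_1&=\big(I\otimes W_{t_0}^{\omega-(s_0,0)}\big)(\varphi_{s_0,t_0}\otimes I),\\
M_2&=F_{t_0}\otimes K_{\omega-(0,t_0)}, & f_2&=U_{t_0}(I\otimes p), & \mu_2&=I\otimes V_{s_0}^{\omega-(0,t_0)}.
\end{align*}
(If $\omega_n$ is empty, take $M_n=G=0$. This covers the start of the induction.) By the lifting property and \eqref{eq:R2}, both $f_1\mu_1$ and $f_2\mu_2$ equal $(U_{t_0}\cdot T_{s_0})(I\otimes p)$. Set $K_\omega=L$, $V^\omega_{s_0}=J_1$ and $W^\omega_{t_0}=J_2$, so that \eqref{eq:G3} holds for $(s_0,t_0)$. Define the remaining rows by \eqref{eq:G1} with $s=s_0$ and \eqref{eq:G2} with $t=t_0$. They are isometric, and by \eqref{eq:R1} they lift the corresponding $T$'s and $U$'s.

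It remains to check the other instances of the relations. We drop superscripts: the first factor of each product has superscript $\omega$, and this determines the rest. For $s=s_0+\sigma$ with $\sigma>0$, the inductive hypothesis and coassociativity give
\begin{align*}
V_{s+s'}&=(V_{s_0}\cdot V_\sigma\cdot V_{s'})\circ(I\otimes i_{\sigma,s'})\,i_{s_0,\sigma+s'}\\
&=(V_{s_0}\cdot V_\sigma\cdot V_{s'})\circ(i_{s_0,\sigma}\otimes I)\,i_{s,s'}=(V_s\cdot V_{s'})\circ i_{s,s'}.
\end{align*}
This proves \eqref{eq:G1}, and \eqref{eq:G2} is proved in the same way. Now suppose that \eqref{eq:G3} holds at $\omega$ for $(s,t)$, and that $s+s'\in\omega_1$. Using the inductive hypothesis and \eqref{eq:C1}, we get
\begin{align*}
W_t\cdot V_{s+s'}&=(W_t\cdot V_s\cdot V_{s'})\circ(I\otimes i_{s,s'})\\
&=(V_s\cdot V_{s'}\cdot W_t)\circ(I\otimes\varphi_{s',t})(\varphi_{s,t}\otimes I)(I\otimes i_{s,s'})\\
&=(V_s\cdot V_{s'}\cdot W_t)\circ(i_{s,s'}\otimes I)\,\varphi_{s+s',t}=(V_{s+s'}\cdot W_t)\circ\varphi_{s+s',t}.
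\end{align*}
The same computation with \eqref{eq:C2} passes from $(s,t)$ to $(s,t+t')$. Starting from $(s_0,t_0)$ we reach every pair in $\omega_1\times\omega_2$.
\end{proof}

We now average. Recall the Markov--Kakutani theorem \cite[V.10.1]{Conway}: commuting continuous affine self-maps of a nonempty compact convex subset of a locally convex space have a common fixed point.

\begin{theorem}\label{thm:iso}
The exchange system has a representation $(V,W)$ on a Hilbert space $K\supseteq H$ such that the rows $V_s$ and $W_t$ are isometric and lift $T_s$ and $U_t$. It can be chosen so that no proper closed subspace of $K$ contains $H$ and is invariant under all $V_s(x)$ and $W_t(y)$.
\end{theorem}

\begin{proof}
For $s,t>0$ let $\Omega_{(s,t)}=\{\omega: s\in\omega_1,\ t\in\omega_2\}$. Let $\Sigma$ be the set of states of $\ell^\infty(\Omega)$ that take the value $1$ on the indicator function of every $\Omega_{(s,t)}$. Any finite number of these conditions is met by a point evaluation, so the weak$^*$ compact convex set $\Sigma$ is nonempty. For $r\in\Rpt$ we have $\omega-r\in\Omega_{(s,t)}$ if and only if $\omega\in\Omega_{(s,t)+r}$. Hence the action of $\Rpt$ on $\Omega$ induces commuting continuous affine self-maps of $\Sigma$. Let $\tau$ be a common fixed point, and write $\tau_\omega f(\omega)$ for $\tau(f)$. Then
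\[
\tau_\omega f(\omega-r)=\tau_\omega f(\omega)\qquad (r\in\Rpt),
\]
and $\tau(f)$ is unchanged if $f$ is altered outside a finite intersection of sets $\Omega_{(s,t)}$.

Let $K$ be the Hausdorff completion of the space of bounded families $k=(k_\omega)_{\omega\in\Omega}$, $k_\omega\in K_\omega$, with respect to
\[
\langle k,l\rangle=\tau_\omega\langle k_\omega,l_\omega\rangle.
\]
The constant families with values in $H$ form a copy of $H$ in $K$. For $x\in E_s$ and $y\in F_t$ define
\[
(V_s(x)k)_\omega=V_s^\omega(x)\,k_{\omega-(s,0)},\qquad (W_t(y)k)_\omega=W_t^\omega(y)\,k_{\omega-(0,t)},
\]
where undefined entries are taken to be $0$. For $h\in H$, the two properties of $\tau$ give
\begin{align*}
\langle V_s(x)k,V_s(x')l\rangle&=\langle x,x'\rangle\,\tau_\omega\langle k_{\omega-(s,0)},l_{\omega-(s,0)}\rangle=\langle x,x'\rangle\langle k,l\rangle,\\
\langle h,V_s(x)k\rangle&=\tau_\omega\langle T_s(x)^*h,k_{\omega-(s,0)}\rangle=\langle T_s(x)^*h,k\rangle.
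\end{align*}
Thus $V_s$ is a well-defined isometric row on $K$ that lifts $T_s$. Likewise $W_t$ is an isometric row that lifts $U_t$.

For $z\in E_s\otimes E_{s'}$, the vector $(V_s\cdot V_{s'})(z)k$ is represented by the family
\[
\omega\mapsto\big(V^\omega_s\cdot V_{s'}^{\omega-(s,0)}\big)(z)\,k_{\omega-(s+s',0)}.
\]
For elementary tensors this is the definition. It extends to all $z$ because both expressions are linear in $z$ and bounded by $\|z\|\sup_\omega\|k_\omega\|$. The other products of two rows are computed in the same way. Each instance of \eqref{eq:G1}--\eqref{eq:G3} holds on a finite intersection of sets $\Omega_{(s,t)}$, so $(V,W)$ satisfies \eqref{eq:R1} and \eqref{eq:R2}. To finish, replace $K$ by the smallest closed invariant subspace containing $H$.
\end{proof}

\begin{remark}
A product system $Y$ of Hilbert spaces over $\Rpt$ gives an exchange system with $E_s=Y(s,0)$ and $F_t=Y(0,t)$, and the two have the same representations. Theorem \ref{thm:iso} therefore gives an isometric dilation of every completely contractive representation of $Y$, with no continuity or separability assumption. In \cite[Theorem 4.2]{Sh11} this is obtained at dyadic times only, although for product systems over more general algebras.
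\end{remark}

\section{E-dilation of a strongly commuting pair of CP-semigroups}\label{sec:main}

\begin{theorem}[Shalit]\label{thm:main}
Let $H$ be separable, and let $R$ and $S$ be strongly commuting CP-semigroups on $B(H)$. Then $P_{(s,t)}=R_sS_t$ admits a minimal E-dilation $(K,u,B(K),\alpha)$ on a separable Hilbert space $K$.
\end{theorem}

\begin{proof}
Take $(T,U)$ from Proposition \ref{prop:rep}, and $K$ and $(V,W)$ from Theorem \ref{thm:iso}. Let $u$ be the inclusion of $H$ in $K$, and fix a unit vector $e\in H$.

\medskip
\noindent{\bf Step 1: The endomorphisms.} A \emph{partition} $\pi$ of $r=(s,t)\in\Rpt$ is a pair of tuples $(s_1,\dots,s_m)$, $(t_1,\dots,t_n)$ of positive numbers with sums $s$ and $t$; a tuple is empty if its sum is $0$. The partitions of $r$ are directed by refinement. Consider the isometric row
\[
Z_\pi=V_{s_1}\cdot\ldots\cdot V_{s_m}\cdot W_{t_1}\cdot\ldots\cdot W_{t_n},
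\]
and let $X_\pi\subseteq B(K)$ be the space of all its values $Z_\pi(z)$. For $r=0$ this space is $\mathbb{C}I$. By \eqref{eq:R1}, $X_\pi$ increases under refinement. Hence the norm closure $X(r)$ of $\bigcup_\pi X_\pi$ is a Hilbert space, with inner product determined by $x^*y=\langle x,y\rangle I$.

By \eqref{eq:R2} and the surjectivity of the maps $\varphi_{s,t}$, interchanging adjacent factors $V$ and $W$ in a product of rows does not change its space of values. So if $\pi$ and $\pi'$ are partitions of $r$ and $r'$, then $[X_\pi X_{\pi'}]=X_{\pi\pi'}$, where $\pi\pi'$ is their concatenation. Every partition of $r+r'$ is refined by such a concatenation, and therefore
\begin{equation}\label{eq:prod}
[X(r)X(r')]=X(r+r').
\end{equation}

Let $Z_r:X(r)\otimes K\to K$ be the isometric row $x\otimes k\mapsto xk$, and put $\alpha_r=\Ad_{Z_r}$. This is a normal $*$-endomorphism of $B(K)$, and it is strongly continuous on bounded sets. We have $\alpha_r(b)x=xb$ for $x\in X(r)$, and $\alpha_r(b)=\sum_\nu x_\nu bx_\nu^*$ for any orthonormal basis $\{x_\nu\}$ of $X(r)$. By \eqref{eq:prod}, the products of orthonormal bases of $X(r)$ and $X(r')$ form an orthonormal basis of $X(r+r')$. Thus $\alpha_r\alpha_{r'}=\alpha_{r+r'}$, and $\alpha_0=\mathrm{id}$.

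If $q_\pi$ is the projection of $X(r)$ onto $X_\pi$, then $\Ad_{Z_\pi}(b)=Z_r(q_\pi\otimes b)Z_r^*$ converges strongly to $\alpha_r(b)$ under refinement. By the lifting property,
\[
p\Ad_{Z_\pi}(b)p=R_{s_1}\cdots R_{s_m}S_{t_1}\cdots S_{t_n}(pbp)=P_r(pbp)
\]
for every $\pi$. Consequently
\begin{equation}\label{eq:dil}
p\,\alpha_r(b)\,p=P_r(pbp),\qquad b\in B(K).
\end{equation}
In particular the projection $\alpha_r(I-p)$ vanishes on $H$, so that
\begin{equation}\label{eq:coinv}
\alpha_r(b)h=\alpha_r(bp)h,\qquad b\in B(K),\ h\in H.
\end{equation}
We write $\beta_s=\alpha_{(s,0)}$ and $\gamma_t=\alpha_{(0,t)}$.

\medskip
\noindent{\bf Step 2: A generation principle.} \emph{Let $\cC\supseteq B(H)$ be a norm closed subspace of $B(K)$ such that $\alpha_r(c)a\in\cC$ whenever $c\in\cC$, $a\in B(H)$ and $r\in\Rpt$. Then $\rk{k}{g}\in\cC$ for all $k\in K$ and $g\in H$.}

For $s>0$, the operator $\beta_s(I)-V_sV_s^*$ is positive. By \eqref{eq:dil} its compression to $H$ is $R_s(I)-T_sT_s^*=0$, so it vanishes on $H$. Hence, for $b\in B(K)$ and $h\in H$,
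\[
\beta_s(b)h=\beta_s(b)V_sV_s^*h=V_s(I\otimes b)T_s^*h.
\]
With the vectors $x_{g,h}\in E_s$ of \eqref{eq:xgh}, this gives
\[
\beta_s\big(\rk{k}{g}\big)\,\rk{h}{g'}=\rk{V_s(x_{g,h})k}{g'}\qquad(k\in K,\ g,g',h\in H).
\]
The $x_{g,h}$ are total in $E_s$. So the closed subspace
\[
L=\{k\in K:\rk{k}{g}\in\cC\text{ for all }g\in H\}
\]
is invariant under every $V_s(x)$. In the same way it is invariant under every $W_t(y)$. Since $L\supseteq H$, Theorem \ref{thm:iso} gives $L=K$.

\medskip
\noindent{\bf Step 3: Minimality.} The algebra $\cR=W^*(\bigcup_r\alpha_r(B(H)))$ is invariant under each $\alpha_r$, by normality. Step 2 shows that it contains $\rk{k}{e}$ for every $k\in K$. It then contains all rank one operators on $K$, and \eqref{eq:min} follows.

\medskip
\noindent{\bf Step 4: Continuity.} Let $(\theta,Q)$ be either $(\beta,R)$ or $(\gamma,S)$. We apply Step 2 to the norm closed subspace
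\[
\cC=\{c\in B(K):\ \|\theta_\eps(c)h-ch\|\to0\text{ as }\eps\downarrow0,\text{ for all }h\in H\}.
\]
It contains every $a\in B(H)$, since \eqref{eq:dil} and the weak continuity of $Q$ give
\[
\|\theta_\eps(a)h-ah\|^2=\langle h,Q_\eps(a^*a)h\rangle-2\operatorname{Re}\langle ah,Q_\eps(a)h\rangle+\|ah\|^2\to0.
\]
If $c\in\cC$, then $\theta_\eps(c)p\to cp$ strongly and boundedly. So for $a\in B(H)$ and $h\in H$, using $a\in\cC$ and \eqref{eq:coinv},
\begin{align*}
\theta_\eps(\alpha_r(c)a)h&=\alpha_r(\theta_\eps(c))\,\theta_\eps(a)h=\alpha_r(\theta_\eps(c)p)\,ah+o(1)\\
&\longrightarrow\alpha_r(cp)ah=\alpha_r(c)ah.
\end{align*}
Thus $\alpha_r(c)a\in\cC$. By Step 2, for every $k\in K$,
\[
k_\eps:=\theta_\eps\big(\rk{k}{e}\big)e\longrightarrow k.
\]
Write $\rho_k(b)=\langle k,bk\rangle$. Since $\theta_\eps$ is multiplicative,
\[
\rho_{k_\eps}(\theta_\eps(b))=\big\langle e,\theta_\eps\big(\rk{e}{k}\,b\,\rk{k}{e}\big)e\big\rangle=\lambda_\eps\,\rho_k(b),
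\]
where $\lambda_\eps=\langle e,Q_\eps(\rk{e}{e})e\rangle\to1$. It follows that
\[
\|\rho_k\circ\theta_\eps-\rho_k\|\leq 2\|k\|\,\|k-k_\eps\|+(1-\lambda_\eps)\|k\|^2\longrightarrow0.
\]
Put $\delta(r)=\|\rho_k\circ\alpha_r-\rho_k\|$. As $\delta(s,t)\leq\delta(s,0)+\delta(0,t)$, we have shown that $\delta(r)\to0$ when $r\to0$. For any $r,r'\in\Rpt$ with coordinatewise minimum $r''$, the contractivity of $\alpha_{r''}$ gives
\[
\|\rho_k\circ\alpha_r-\rho_k\circ\alpha_{r'}\|\leq\delta(r-r'')+\delta(r'-r'').
\]
By polarization, $r\mapsto\alpha_r(b)$ is weak operator continuous on $\Rpt$ for each $b\in B(K)$. So $\alpha$ is an E-semigroup. By \eqref{eq:dil}, Step 3 and Subsection \ref{subsec:min}, it is a minimal E-dilation of $P$.

\medskip
\noindent{\bf Step 5: Separability.} Since $H$ is separable, $B(H)$ has a countable system of matrix units. By normality and Steps 3 and 4, their images under the $\alpha_r$ with $r\in\mathbb{Q}_+^2$ generate $B(K)$. Applying finite products of these countably many operators to $e$ gives a countable total subset of $K$.
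\end{proof}

\begin{remark}
Separability of $H$ enters only in Step 5, so a minimal E-dilation on some $B(K)$ exists for arbitrary $H$. Continuity of $R$ and $S$ is first used in Step 4, and surjectivity of the flips is used only for \eqref{eq:prod}.
\end{remark}

\end{document}
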